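\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sign}{{\rm Sign}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\String}{{\rm String}}
\newcommand{\tmf}{{\rm tmf}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\sub}[1]{\bigskip{\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\rf}[1]{\smallskip\noindent[#1]\ }

\begin{document}

\title{Modular invariance, characteristic numbers and congruences
for the first Pontrjagin class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``miraculous cancellation'' formulas of Liu and Han--Zhang in
dimension $8k+4$ assume that $p_1(V)=p_1(TM)$. We show that a
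congruence is enough. For differential forms, we prove a cancellation
formula without remainder whenever $p_1(V)-p_1(TM)=m\,p_1(U)$, with the
best constant for all $m$ and $k$. The original constant is attained
exactly when $16$ divides $m$. For characteristic numbers, we prove
that the Rokhlin--Ochanine type divisibilities by $8$ and $16$ hold as
soon as the integral class $\frac12p_1(V-TM)$ is divisible by $8$ and
$16$ respectively. These moduli are optimal in every dimension $8k+4$.
\end{abstract}

\sect{\S 1. Introduction}

Rokhlin [R] proved that $16$ divides the signature of a closed spin
$4$-manifold, and Ochanine [O] extended this to every dimension $8k+4$.
Ochanine also treated Spin$^c$ manifolds $M$ of these dimensions: if
$B$ is an oriented characteristic submanifold, then
$\Sign(M)-\Sign(B\cdot B)$ is a multiple of $8$. Landweber [L] later
derived the divisibility by $16$ from the modularity of the elliptic
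genus and the integrality theorems of Atiyah and Hirzebruch [AtH].

Behind Landweber's argument lies an identity of differential forms.
Alvarez-Gaum\'e and Witten [AGW] found it in dimension $12$. Liu [Li]
proved it in dimension $8k+4$ with an auxiliary real bundle $V$ of rank
$2l$. Han and Zhang [HZ] added an oriented plane bundle $\xi$ with Euler
form $c$, which brings in the Spin$^c$ case. The form in question is
$$\Phi(V,\xi)=2^{4k+2-l}\left\{\frac{\widehat A(TM)\,
{\det}^{1/2}\left(2\cosh\left(\frac{\sqrt{-1}}{4\pi}R^V\right)\right)}
{\cosh^2(c/2)}\right\}^{(8k+4)}.\eqno(1.1)$$
For $V=TM$ its integral is $\Sign(M)-\Sign(B\cdot B)$. By
[HZ, Theorem 2.1], if $p_1(V)=p_1(TM)$, then $\Phi(V,\xi)$ is $8$ times
the index form of a Spin$^c$ Dirac operator twisted by a virtual tensor
bundle.

This formula has many variants, for other dimensions and other
twistings ([HH], [CH], [W]) and for other linear relations between
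first Pontrjagin forms ([LiW]). A different index formula for the
signature, based on Wu classes, appears in [HHZ]. The work closest to
ours is that of Han, Liu and Zhang [HLZ]. They drop the hypothesis on
$p_1$ at the price of a remainder $(p_1(TM)-p_1(V))\,\mathfrak B$, where
$\mathfrak B$ is a characteristic form with rational coefficients. Its
denominators are not controlled, so the divisibility of $\int_M\Phi$ is
recovered when the two Pontrjagin classes are equal.

One may therefore ask how much of the hypothesis is really needed. We
show that it is needed only modulo a power of $2$ which does not depend
on the dimension, and we find that power.

Our first result, Theorem 2.1, is local. If
$p_1(V)-p_1(TM)=m\,p_1(U)$ for an integer $m$ and a virtual bundle $U$,
then $\Phi(V,\xi)$ is $N_k(m)$ times an index form, where
$$N_k(m)=\begin{cases}\gcd(8,m/2),& m\ \mbox{even},\\
2^{-\nu((4k+2)!)},& m\ \mbox{odd},\end{cases}\eqno(1.2)$$
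and $\nu$ is the $2$-adic valuation. This constant is optimal for all
$k$ and $m$. The case $m=0$ is the theorem of Han and Zhang, and the
case $m=1$, $U=V-TM$ involves no hypothesis.

Our second and principal result, Theorem 3.1, needs no bundle $U$. Let
$M$ be closed, with $w_2(V)=w_2(TM)\equiv c$ mod $2$. Then $V-TM$ is
spin and has an integral class $\lambda=\frac12p_1$. We prove that
$$\lambda(V-TM)\in d\cdot H^4(M,\Z)\quad\Longrightarrow\quad
\int_M\Phi(V,\xi)\in\begin{cases}\gcd(d,8)\,\Z,&\\
\gcd(d,16)\,\Z&\mbox{if }c=0,\end{cases}\eqno(1.3)$$
and that every value allowed by (1.3) occurs. The proof combines the
modular argument with topological modular forms and the Adams
filtration.

One might hope to explain (1.3) by a cancellation formula whose
remainder is $\lambda(V-TM)$ times an integral characteristic class.
Such a formula exists in dimension $12$. Theorem 4.1 shows that none
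exists for $k\geq3$, even modulo $2$.

Theorem 3.1 concerns divisibility in integral cohomology. We do not
know whether torsion may be ignored in its hypothesis; see Remark 4.2.

Section 2 contains the local formula, with an appendix on dimension
$8k$. Section 3 proves (1.3), and Section 4 deals with the remainder.

\sect{\S 2. Modular invariance and a cancellation formula modulo $m$}

We fix notation in a) and state the formula in b). The facts about theta
functions that we need are collected in c). The formula is proved in d)
and its optimality in e). The method is that of [L], [Li] and [HZ]. The
additional step is to absorb $m\,p_1(U)$ into a suitably chosen virtual
bundle.

\sub{a). Characteristic forms}

Put $n=2k+1$ and let $M$ be a Riemannian manifold of dimension $4n$. Let
$V$ be a real bundle of rank $2l$, let $\xi$ be an oriented plane bundle
with Euler form $c$, and let $U=U_+-U_-$ be a virtual real bundle. All
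bundles carry Euclidean connections, which we omit from the notation.

For a real bundle $E$, let $\pm e_i$ be the Chern roots of $E\otimes\C$,
so that $p_1(E)=\sum e_i^2$. For an even power series $g(x)$ with
$g(0)=1$, set
$$g[E]=\prod_i g(e_i),\qquad g[E-E']=g[E]/g[E'].$$
Write $L[E]=(x/\tanh x)[E]$. Doubling all roots multiplies a form of
degree $4n$ by $2^{2n}$, so (1.1) becomes
$$\Phi(V,\xi)=\left\{L[TM]\,\cosh[V-TM]\,\cosh^{-2}c\right\}^{(4n)}.
\eqno(2.1)$$

By a {\it tensor bundle} we mean a polynomial with integer coefficients
in the complexified exterior powers of $TM$, $V$, $\xi$ and $U_\pm$. Let
$\mathcal D$ be the additive group of the index forms
$$\left\{\widehat A(TM)\,\ch(b)\cosh(c/2)\right\}^{(4n)},\qquad
b\ \mbox{a tensor bundle}.$$
If $M$ is closed and oriented and $c\equiv w_2(TM)$ mod $2$, these forms
have integral integrals [AtH].

\sub{b). The cancellation formula}

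\st{Theorem 2.1} {\it Let $m\in\Z$, and suppose that the first
Pontrjagin forms satisfy
$$p_1(V)-p_1(TM)=m\,p_1(U).\eqno(2.2)$$
Then there is a tensor bundle $b$, given by a universal expression
depending only on $k$, $m$ and the ranks, such that
$$\Phi(V,\xi)=N_k(m)\left\{\widehat A(TM)\,\ch(b)
\cosh(c/2)\right\}^{(8k+4)},\eqno(2.3)$$
with $N_k(m)$ as in $(1.2)$. For no $k$ and $m$ can $N_k(m)$ be replaced
by $2N_k(m)$.}

\medskip
The proof is a computation with polynomials. Hence (2.3) also holds in
real cohomology when (2.2) holds there.

\sub{c). Theta functions}

Let $q=e^{2\pi\sqrt{-1}\tau}$ and $z=e^x+e^{-x}-2$, and put
$$\kappa(s)=\frac{(1+se^x)(1+se^{-x})}{(1+s)^2}=1+\frac{sz}{(1+s)^2}.$$
Up to normalization, the four Jacobi theta functions are
$$\varphi_0(x)=2\sinh\frac x2\prod_{j\geq1}\kappa(-q^j),\qquad
\varphi_1(x)=\cosh\frac x2\prod_{j\geq1}\kappa(q^j),$$
$$\varphi_2(x)=\prod_{j\geq1}\kappa(-q^{j-1/2}),\qquad
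\varphi_3(x)=\prod_{j\geq1}\kappa(q^{j-1/2}).$$
Each infinite product lies in $1+q^{1/2}z\,\Z[z][[q^{1/2}]]$. The quotient
$f=\varphi_0/\varphi_2$ is a rescaled Jacobi sine. It satisfies the
classical identities (see [WW, Chaps. 21--22] and [HBJ])
$$f'^2=1-2\delta f^2+\varepsilon f^4,\qquad
f'=\frac{\varphi_1\varphi_3}{\varphi_2^2},\qquad
(\log\varphi_2)''=2\beta-\varepsilon f^2.\eqno(2.4)$$
Here $\beta$, $\delta$, $\varepsilon$ depend only on $\tau$. The last two
are the modular forms $\delta_2$, $\varepsilon_2$ of [HZ], and
$$8\delta=-1-24q^{1/2}-24q-\cdots,\qquad
\varepsilon=q^{1/2}+8q+\cdots\eqno(2.5)$$
have integral coefficients. The Eisenstein series of level one are
$$E_4=64\delta^2-48\varepsilon,\qquad
E_6=-512\delta^3+576\delta\varepsilon.\eqno(2.6)$$

Set $\rho(x)=e^{-\beta x^2}\varphi_2(x)$, so that
$(\log\rho)''=-\varepsilon f^2$. By (2.4), $f$ and $\rho$ are power series
in $x$ over the polynomial ring $\Q[\delta,\varepsilon]$. Give $\delta$
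degree $1$ and $\varepsilon$ degree $2$. Then the coefficients of
$x^{2i+1}$ in $f$ and of $x^{2i}$ in $\rho$ are homogeneous of degree $i$.
At $\delta=\varepsilon=1$ the differential equations give
$$f(x)=\tanh x,\qquad f'(x)=\cosh^{-2}x,\qquad
\rho(x)=e^{-x^2/2}\cosh x.\eqno(2.7)$$

The following lemma is Landweber's argument.

\st{Lemma 2.2} {\it Let $F(\delta,\varepsilon)$ be a homogeneous
polynomial of degree $i$ with coefficients in a rational vector space.
Suppose that all coefficients of its $q$-expansion lie in a subgroup
$\Gamma$. Then $F(1,1)\in\Gamma$, and $F(1,1)\in8\Gamma$ if $i$ is odd.}

\medskip
{\it Proof.} Write $F=\sum_{0\leq r\leq i/2}h_r(8\delta)^{i-2r}
\varepsilon^r$. By (2.5), the series $(8\delta)^{i-2r}\varepsilon^r$ is
integral and begins with $\pm q^{r/2}$. By induction on $r$, each $h_r$
is a universal integral combination of the $q$-coefficients of $F$.
Finally $F(1,1)=\sum 8^{i-2r}h_r$. Q.E.D.

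\sub{d). Proof of the formula}

Let $\psi^2$ be the second Adams operation, which doubles the Chern
roots. Define a virtual bundle $U'$ and a series $g(t)$ by
$$\begin{array}{lll}
U'=\frac m4\,\psi^2U,& g(t)=\left(\dfrac{1+t}{1-t}\right)^{m/4}
&\mbox{if }4\mid m,\\[10pt]
U'=mU,& g(t)=(1-t)^{-m/2}&\mbox{otherwise}.\end{array}$$
With $t=\tanh^2x$ we have $\cosh2x=(1+t)/(1-t)$ and
$\cosh x=(1-t)^{-1/2}$. In both cases, therefore,
$$p_1(U')=m\,p_1(U),\qquad\cosh[U']=g(\tanh^2x)[U].\eqno(2.8)$$

Define $P_j$ and $G_j$ by
$$(1+sf^2)[U]=\sum_j P_js^j,\qquad g(sf^2)[U]=\sum_j G_js^j.$$
Then $G_0=1$, and $G_j$ is a polynomial in $P_1,\dots,P_j$, homogeneous of
weight $j$ when $P_i$ has weight $i$. We claim that
$$G_j\in N_k(m)\,\Z[P_1,\dots,P_j]\qquad(1\leq j\leq n).\eqno(2.9)$$
If $m\equiv2$ mod $4$, then $g\in\Z[[t]]$ and $N_k(m)=1$. If $4\mid m$,
then $g=(1+2y)^{m/4}$ with $y=t/(1-t)$. Since $(1+2y)^{2^r}\equiv1$
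mod $2^{r+1}$, we get $g\equiv1$ mod $\gcd(8,m/2)$. If $m$ is odd, then
$$\sum_jG_js^j=\sum_i\binom{-m/2}{i}(-P_1s+P_2s^2-\cdots)^i,$$
and $\binom{-m/2}{i}$ is an element of $\Z[\frac12]$ of valuation
$-\nu((2i)!)$. Only the terms with $i\leq n$ matter. This proves (2.9).

Now let $W_0=V-TM-U'$. By (2.2) and (2.8), $p_1(W_0)=0$. Consequently
$\rho[W_0]=\varphi_2[W_0]$ as $q$-series, while $\rho[W_0]=\cosh[W_0]$ at
$\delta=\varepsilon=1$. For $0\leq j\leq n$ set
$$F_j=\left\{(x/f)[TM]\;\rho[W_0]\;f'(c)\;G_j\right\}^{(4n)}.$$
The coefficient of $x^{2i}$ in $f^2$ has degree $i-1$. Hence $F_j$ is
homogeneous of degree $n-j$ in $\delta,\varepsilon$. By (2.1), (2.7) and
(2.8),
$$\Phi(V,\xi)=\sum_{j=0}^nF_j(1,1).\eqno(2.10)$$

It remains to examine the $q$-expansions. Symmetric integral polynomials
in the quantities $e^{e_i}+e^{-e_i}-2$ are Chern characters of integral
polynomials in the exterior powers of $E\otimes\C$. By the product
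formulas and (2.4), each of
$$\frac{(x/f)[TM]}{\widehat A(TM)},\qquad\varphi_2[W_0],\qquad
\frac{f'(c)}{\cosh(c/2)},\qquad P_j$$
is thus a series in $q^{1/2}$ whose coefficients are Chern characters of
tensor bundles. The $q$-coefficients of $F_0$ therefore lie in
$\mathcal D$. By (2.9), those of $F_j$ for $j\geq1$ lie in
$N_k(m)\mathcal D$.

Since $n$ is odd, Lemma 2.2 gives
$F_0(1,1)\in8\mathcal D\subset N_k(m)\mathcal D$. It also gives
$F_j(1,1)\in N_k(m)\mathcal D$ for $j\geq1$. Now (2.3) follows from
(2.10). Every step was universal, so $b$ is universal. Q.E.D.

\st{Remark 2.3} For $m=0$ only $F_0$ survives. Its $q$-expansion is the
series $P_2(\tau)$ of [HZ], and (2.10) is formula (2.7) of that paper.

\sub{e). Optimality of the constant}

It suffices to find closed Spin$^c$ examples of (2.2) on which
$\int_M\Phi$ is not in $2N_k(m)\Z$. Let $H$ be the hyperplane bundle of a
complex projective space, regarded as a real plane bundle, and let $x$
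be its Euler class. The choice $V=TM\oplus H^{\oplus|m|}$, $U=\pm H$,
$\xi=H$ satisfies (2.2).

For $m$ even, take $M=\C P^2\times(\mathbb HP^2)^k$. This choice gives
$$\int_M\Phi=\int_ML[TM]\cosh^{|m|-2}x=|m|/2.$$
On the same manifold, $V=TM$, $U=0$ and $c=3x$ give $-8$. These two
numbers are not both divisible by $2\gcd(8,m/2)$.

For $m$ odd, take $M=\C P^{2n}$. Since
$\int_ML[TM]\tanh^{2j}x=\Sign(\C P^{2n-2j})=1$, we get
$$\int_M\Phi=\sum_{j=0}^n(-1)^j\binom{1-|m|/2}{j}.\eqno(2.11)$$
The valuation of the $j$-th term is $-\nu((2j)!)$, which decreases
strictly with $j$. So the sum has valuation $-\nu((2n)!)$. This completes
the proof of Theorem 2.1. Q.E.D.

\sect{Appendix. The formula in dimension $8k$}

Let $\dim M=8k>0$ and define $\Phi$ by (2.1) with $n=2k$. The proof in d)
applies unchanged, except that Lemma 2.2 now gives only
$F_0(1,1)\in\mathcal D$. Thus (2.2) implies (2.3) in degree $8k$, with
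constant $1$ for even $m$ and $2^{-\nu((4k)!)}$ for odd $m$. These
constants are optimal, by the example $M=(\mathbb HP^2)^k$, $V=TM$, $U=0$,
$c=0$ and by (2.11).

\sect{\S 3. Spin$^c$ manifolds and congruences in integral cohomology}

A multiple of an integral cohomology class need not have the form
$m\,p_1(U)$ with the value of $m$ that Theorem 2.1 would require. In this
section we dispense with $U$. The result is stated in a). In b) we show
that divisibility of $\lambda$ is as good as its vanishing, up to an
error of high Adams filtration. In c) we carry the modular argument over
to $\tmf$, and in d) we combine the two.

\sub{a). The divisibility theorem}

Let $M$ be closed and oriented, of dimension $4n=8k+4$, and let
$c\in H^2(M,\Z)$ be the Euler class of $\xi$. We call $(M,V,c)$
{\it admissible} if $V$ is oriented and
$$w_2(V)=w_2(TM)\equiv c\mod 2.$$
Then $W=V-TM$ is spin. Let $\lambda(W)\in H^4(M,\Z)$ be the class induced
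by the generator $\lambda=\frac12p_1$ of $H^4(B\Spin,\Z)$. Put
$$I(M,V,c)=\int_M\Phi(V,\xi).$$
If $c=0$, then $2^{l-4k-2}I(M,V,0)$ is the index of the Dirac operator of
$M$ twisted by the full spinor bundle $\Delta(V)$.

\st{Theorem 3.1} {\it Let $(M,V,c)$ be admissible, and suppose that
$\lambda(V-TM)$ is divisible by the integer $d$ in $H^4(M,\Z)$. Then
$I(M,V,c)$ is an integer divisible by $\gcd(d,8)$. If $c=0$, it is
divisible by $\gcd(d,16)$.

For all $k$ and $d$, every multiple of $\gcd(d,8)$ occurs as such a value
of $I$, and every multiple of $\gcd(d,16)$ occurs with $c=0$.}

\medskip
Let $B$ be an oriented submanifold dual to $c$. For a spin bundle $W$ of
rank $2r$, the signature of $M$ twisted by $\Delta(W)$ is
$2^r\int_ML[TM]\cosh[W]$. Since $\cosh^{-2}c=1-\tanh^2c$, the choice
$V=TM\oplus W$ gives the following.

\st{Corollary 3.2} {\it If $d$ divides $\lambda(W)$, then
$$\Sign(M,\Delta(W))\equiv\Sign(B\cdot B,\Delta(W))
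\mod 2^r\gcd(d,8).$$
If $M$ is spin, then $2^r\gcd(d,16)$ divides $\Sign(M,\Delta(W))$.}

\sub{b). Two lemmas on the Adams filtration}

From now on spectra are localized at $2$. Cohomology has coefficients in
$\F_2$ unless others are shown, and $\A$ is the Steenrod algebra. Let
$\overline H$ be the fibre of the unit map $S\to H\F_2$. Put
$X^{(s)}=\overline H^{\wedge s}\wedge X$, and let $F^s\pi_*X$ be the image
of $\pi_*X^{(s)}$.

We use the following standard facts for connective spectra of finite type
[Ra, Chap. 2]. A map which is zero in cohomology sends $F^s$ into
$F^{s+1}$. The subgroup $F^1$ is the kernel of the mod $2$ Hurewicz map,
and $\bigcap_sF^s=0$. The quotient $F^t\pi_iX/F^{t+1}\pi_iX$ is a
subquotient of $\Ext_\A^{t,t+i}(H^*X,\F_2)$. Finally,
$$\Ext_\A^{t,t+i}(H^*X^{(s)},\F_2)=\Ext_\A^{t+s,t+s+i}(H^*X,\F_2)
\qquad(t\geq1).$$

\st{Lemma 3.3} {\it Consider a homotopy commutative square of connective
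spectra of finite type
$$\begin{array}{ccc}X_0&\longrightarrow&X\\ \downarrow&&\downarrow\\
R&\longrightarrow&Y.\end{array}$$
Assume that $H_*X_0\to H_*X$ is injective, and that
$\Ext_\A^{t,t+i-1}(H^*R,\F_2)=0$ for all $t\geq1$. If $x\in\pi_iX$ maps
into $F^s\pi_i(X/X_0)$, then the image of $x$ in $\pi_iY$ lies in
${\rm im}(\pi_iR)+F^s\pi_iY$.}

\medskip
{\it Proof.} Let $P$ and $P'$ be the homotopy pushouts of
$$X_0\leftarrow X_0^{(s)}\to X^{(s)}\qquad\mbox{and}\qquad
R\leftarrow R^{(s)}\to Y^{(s)}.$$
The square induces a map $P\to P'$ over $X\to Y$. The cofibre of $P\to X$
is $(X/X_0)/(X/X_0)^{(s)}$, so $x$ lifts to some
$\widetilde x\in\pi_iP$.

Let $\omega\in\pi_{i-1}X_0^{(s)}$ be the Mayer--Vietoris boundary of
$\widetilde x$. It maps to zero in $\pi_{i-1}X^{(s)}$. By the K\"unneth
formula, $H_*X_0^{(s)}\to H_*X^{(s)}$ is injective. Thus $\omega$ has zero
Hurewicz image, that is, $\omega\in F^1$. Its image in
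$\pi_{i-1}R^{(s)}$ then lies in $F^1\pi_{i-1}R^{(s)}$, which vanishes by
the assumption on $\Ext$. So the image of $\widetilde x$ in $\pi_iP'$ has
zero boundary, and it comes from $\pi_iR\oplus\pi_iY^{(s)}$. Q.E.D.

\medskip
Let $B\String$ be the fibre of $\lambda:B\Spin\to K=K(\Z,4)$, and let
$\alpha(i)$ be the number of ones in the binary expansion of $i$. By
Stong [S1], the map $H^*BO\to H^*B\String$ is surjective, and
$$H^*B\String=\F_2[w_i:\ \alpha(i-1)\geq3].\eqno(3.1)$$
Let $B_s$ be the homotopy pullback of $\lambda$ along $2^s:K\to K$, and
let $T_s$ be its Thom spectrum. Thus $T_0=M\Spin$. A spin bundle $W$
lifts to $B_s$ exactly when $2^s$ divides $\lambda(W)$.

\st{Lemma 3.4} {\it For every $s\geq0$, the map
$T_{s+1}/M\String\to T_s/M\String$ is zero in cohomology.}

\medskip
{\it Proof.} Each $B_s$ fibres over $K$ with fibre $B\String$, and
restriction to the fibre is surjective in cohomology. By the
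Leray--Hirsch theorem, $H^*(B_s,B\String)$ is the ideal of $H^*B_s$
generated by $\widetilde H^*K$. The map $B_{s+1}\to B_s$ covers
$2:K\to K$. The latter is zero on $\widetilde H^*K$, because $H^*K$ is
generated by Steenrod operations on the fundamental class. So the ideal
maps to zero. Now apply the Thom isomorphism. Q.E.D.

\sub{c). Topological modular forms}

We need three properties of the connective spectrum $\tmf$, which is of
finite type.

(i) $H^*\tmf=\A/\!/\A(2)$ (Hopkins--Mahowald; see [M]).

(ii) $\pi_{4j}\tmf\otimes\Q$ is the space of rational modular forms of
level one and weight $2j$, and the other rational homotopy groups vanish.
There is a map $\tmf\to KO[[q]]$ which induces the $q$-expansion
([AHR], [HiL, Appendix A]).

(iii) There is a map $M\String\to\tmf$ which induces the Witten genus
[AHR].

Let $E$ denote $M\Spin^c$ or $M\Spin$. The computation in the next lemma
is of a familiar kind; compare [B] for $ko\wedge\tmf$.

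\st{Lemma 3.5} {\it If $t\geq1$ and $i\equiv3$ mod $4$, then
$\Ext_\A^{t,t+i}(H^*(\tmf\wedge E),\F_2)=0$.}

\medskip
{\it Proof.} Let $\A(1)$ be the subalgebra generated by $Sq^1,Sq^2$, and
$E(1)$ the one generated by the Milnor primitives $Q_0,Q_1$. Let
$J=\Sigma^{-2}\A(1)/\A(1)Sq^3$. The homology of $J$ with respect to either
$Q_0$ or $Q_1$ is $\F_2$, in degree $0$.

By [ABP], $H^*M\Spin$ is a sum of free modules and of modules induced
from the $\A(1)$-modules $\Sigma^{8a}\F_2$ and $\Sigma^{8a+4}J$. By
[S2, Chap. XI], $H^*M\Spin^c$ is a sum of free modules and of modules
induced from the $E(1)$-modules $\Sigma^{4a}\F_2$. By change of rings, it
suffices to prove the vanishing for $N=H^*\tmf$ over $E(1)$, and for $N$
and $N\otimes J$ over $\A(1)$.

By (i), the dual of $N$ is
$\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots]$, where
$|\zeta_r|=2^r-1$. Over the dual of $\A(1)$, the elements $\zeta_1^8$ and
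$\zeta_2^4$ are primitive, and the coaction on the other generators is
$$\zeta_3^2\mapsto1\otimes\zeta_3^2+\zeta_1^2\otimes\zeta_2^4,\qquad
\zeta_r\mapsto1\otimes\zeta_r+\zeta_1\otimes\zeta_{r-1}^2
+\zeta_2\otimes\zeta_{r-2}^4\quad(r\geq4).$$
Give $\zeta_r$ weight $2^{r-1}$. The coaction preserves weights, so
$N=\bigoplus_{a,j}\Sigma^{8a}N_j$, where the finite module $N_j$ is dual to
the part of weight $8j$ in $\F_2[\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$.

On this ring, $Q_0$ and $Q_1$ act as the derivations
$\zeta_r\mapsto\zeta_{r-1}^2$ and $\zeta_r\mapsto\zeta_{r-2}^4$ ($r\geq4$).
Their homologies are $\F_2[\zeta_2^4]$ and the exterior algebra on
$\zeta_3^2,\zeta_4^2,\dots$ respectively. Hence $N_j$ has one dimensional
$Q_0$-homology, in degree $12j$. It has one dimensional $Q_1$-homology, in
degree $12j+2r$ with $r=2j-\alpha(j)\geq0$. The same holds for
$N_j\otimes J$.

By the classification of Adams and Priddy [AdP, \S3], a finite module with
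these two homologies is, up to free summands,
$$\Sigma^{12j-r}\,\mathcal I^{\otimes r}\otimes J^{\otimes e}.$$
Here $\mathcal I$ is the augmentation ideal and $e\in\{0,1\}$, with $e=0$
over $E(1)$. For $t\geq1$, its group $\Ext^{t,t+i}$ is therefore
$\Ext^{t+r,\,t+r+i-12j}(J^{\otimes e},\F_2)$. These are the well-known
Adams charts of $ku$, $ko$ and $\Sigma^{-4}ko\langle2\rangle$. All three
are empty in stems congruent to $3$ mod $4$. Q.E.D.

\medskip
By Adams [Ad], $4^j\ch_{2j}$ is the rational image of a class in
$H^{4j}(ku,\Z_{(2)})$. So any map from a connective spectrum $X$ to $KU$
gives classes $g_j\in H^{4j}(X,\Z_{(2)})$ with rational image
$4^j\ch_{2j}$. We apply this to the Atiyah--Bott--Shapiro orientation of
$X=M\Spin$, and to the constant term of the map in (ii) for $X=\tmf$.

Write the universal bundle underlying $E$ as $-V$, with determinant class
$-c$, and let $u$ be its Thom class. When $E=M\Spin$ we put $c=0$. The
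series $x/\tanh x$ and $\tanh x$ have coefficients in $\Z_{(2)}$. We may
therefore define
$$\Omega_X=\sum_jg_j\times u\left\{L[V]\cosh^{-2}c\right\}^{(4n-4j)}
\in H^{4n}(X\wedge E,\Z_{(2)}).\eqno(3.2)$$

\st{Lemma 3.6} {\it The values of $\Omega_\tmf$ on
$\pi_{4n}(\tmf\wedge E)$ lie in $8\Z_{(2)}$. For $E=M\Spin$ they lie in
$16\Z_{(2)}$.}

\medskip
{\it Proof.} Let $y\in\pi_{4n}(\tmf\wedge E)$. Rationally
$y=\sum_i\phi_i\otimes y_i$, where $\phi_i$ is a modular form of weight
$2j_i$ and $y_i\in H_{4n-4j_i}(E,\Q)$. By (2.6), $\phi_i$ is a homogeneous
polynomial of degree $j_i$ in $\delta,\varepsilon$. Its value at $(1,1)$ is
$4^{j_i}$ times its constant Fourier coefficient, since $E_4$ and $E_6$
take the values $16$ and $64$. Hence
$$F=\sum_i\phi_i\,\big\langle u\,(x/f)[V]\,f'(c),\ y_i\big\rangle$$
is homogeneous of degree $n$, and $F(1,1)=\Omega_\tmf(y)$ by (2.7).

As in Section 2d),
$$(x/f)[V]\,f'(c)=\widehat A(V)\cosh(c/2)
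\sum_r\ch(b_r\otimes\C)\,q^{r/2}$$
for real virtual bundles $b_r$. In degrees divisible by $4$, the class
$u\widehat A(V)\cosh(c/2)\ch(b_r\otimes\C)$ agrees with the Chern character
of the map $E\to KU$ given by $b_r$ times the Thom class. For $E=M\Spin$
this map factors through $KO$.

Multiply these maps by the coefficients $\tmf\to KO$ of the map in (ii).
This shows that each $q$-coefficient of $F$ is the image of $y$ under a
map $\tmf\wedge E\to KU$, and so lies in $\Z_{(2)}$. For $E=M\Spin$ it lies
in the image of $\pi_{8k+4}KO$, which is $2\Z_{(2)}$. Since $n$ is odd,
Lemma 2.2 gives the result. Q.E.D.

\st{Lemma 3.7} {\it The classes $g_j$ on $M\Spin$ can be changed by torsion
classes so that $\Omega_{M\Spin}$ and $\Omega_\tmf$ have the same
restriction to $M\String\wedge E$.}

\medskip
{\it Proof.} The constant term of the Witten genus is the
$\widehat A$-genus. By (iii), the two restrictions of $g_j$ to $M\String$
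therefore differ by a torsion class. We show that every torsion class on
$B\String$ is the restriction of a torsion class on $B\Spin$.

Filter (3.1) by powers of the augmentation ideal. We have
$Sq^1w_{2i}=w_{2i+1}$. If $w_{2i+1}$ is a generator, then so is $w_{2i}$,
because $\alpha(2i-1)\geq\alpha(2i)$. So the $Sq^1$-homology of the
associated graded ring lies in even degrees, and the same is then true for
$H^*B\String$. The Bockstein spectral sequence thus collapses at $E_2$, and
all torsion in $H^*(B\String,\Z_{(2)})$ has order $2$. A torsion class is
consequently the Bockstein of a mod $2$ class, and that class extends to
$B\Spin$. Q.E.D.

\sub{d). Proof of Theorem 3.1}

By Theorem 2.1 with $m=1$ we have $I(M,V,c)\in\Z[\frac12]$. It is therefore
enough to work at the prime $2$. Let $2^s=\gcd(d,16)$. Take $E=M\Spin$ if
$c=0$, and $E=M\Spin^c$ otherwise.

The stable normal bundle of $M$ is $W\oplus(-V)$, and $W$ lifts to $B_s$.
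The Pontrjagin--Thom construction gives a class in $\pi_{4n}(T_s\wedge E)$.
Let $x$ be its image in $\pi_{4n}(M\Spin\wedge E)$.

Rationally, $\sum g_j$ on $M\Spin$ is the Thom class times
$(\sinh x/x)[W]$. Since $TM=V-W$, we have
$$L[TM]\cosh[W]=L[V]\cdot(\sinh x/x)[W].$$
Comparing (2.1) with (3.2), we find
$$I(M,V,c)=\Omega_{M\Spin}(x).$$

By Lemma 3.7 there is a homotopy commutative square
$$\begin{array}{ccc}M\String\wedge E&\longrightarrow&M\Spin\wedge E\\[2pt]
\downarrow&&\downarrow\\[2pt]
\tmf\wedge E&\longrightarrow&\Sigma^{4n}H\Z_{(2)},\end{array}$$
in which the two maps to the lower right corner are $\Omega_{M\Spin}$ and
$\Omega_\tmf$. The top map is injective in homology, by Stong's theorem.
The image of $x$ in $\pi_{4n}((M\Spin/M\String)\wedge E)$ comes from
$(T_s/M\String)\wedge E$. By Lemma 3.4 it lies in $F^s$. Lemma 3.5 supplies
the remaining hypothesis of Lemma 3.3, with $i=4n$.

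Now $F^s\pi_{4n}(\Sigma^{4n}H\Z_{(2)})=2^s\Z_{(2)}$, so Lemma 3.3 gives
$$I(M,V,c)\in\Omega_\tmf\big(\pi_{4n}(\tmf\wedge E)\big)+2^s\Z_{(2)}.$$
Together with Lemma 3.6, this proves the divisibility.

For the last assertion, let $M=M'\times(\mathbb HP^2)^k$ with $\dim M'=4$.
If $M'=S^4$, $c=0$ and $V=TM\oplus W$ with $\lambda(W)=d$ on $S^4$, then
$I=d$. If $M'=\C P^2$, $V=TM$ and $c$ is three times a generator, then
$I=-8$. If $M'$ is a K3 surface, $V=TM$ and $c=0$, then $I=-16$. Disjoint
unions and reversals of orientation now give all the stated values. Q.E.D.

\sect{\S 4. The remainder in the formula without hypothesis}

This section explains why Theorem 3.1 does not follow from an integrality
property of the remainder in [HLZ]. We state the result in a) and
construct the examples in b).

\sub{a). Dimension $12$ and higher dimensions}

A tilde will denote the complexification of a bundle minus its rank. For
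$k=1$, expanding (2.1) puts the formula of [HLZ] in the form
$$\Phi(V,\xi)=8\left\{\widehat A(TM)\,\ch(\widetilde V-3\widetilde\xi+8)
\cosh(c/2)\right\}^{(12)}+\frac{p_1(V)-p_1(TM)}2\;Y,\eqno(4.1)$$
where
$$Y=\frac{4p_2(V)-p_1(V)^2-6p_1(V)c^2+15c^4}{24}.$$
For an admissible triple, $V'=V-\xi$ is spin, and
$$3Y=\frac{p_2(V')-\lambda(V')^2}2-\lambda(V')c^2+c^4$$
is an integral class (compare [HHLZ]). So (4.1) gives a direct proof of the
divisibility in Theorem 3.1 in dimension $12$. In high dimensions there is
no formula of this kind.

\st{Theorem 4.1} {\it For every $k\geq3$ there is an admissible triple
$(M,V,c)$ of dimension $8k+4$ such that $I(M,V,c)$ is odd, while
$$\big\langle\lambda(V-TM)\,Y(TM,V-TM),[M]\big\rangle\in(2k-2)\Z_{(2)}$$
for every $Y\in H^{8k}(B\Spin^c\times B\Spin,\Z_{(2)})$. In particular, no
such $Y$ satisfies $I\equiv\langle\lambda(V-TM)Y,[M]\rangle$ mod $2$ for all
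admissible triples.}

\sub{b). Proof of Theorem 4.1}

A pair $(M,W)$, with $M$ a Spin$^c$ manifold and $W$ a stable spin bundle,
determines an admissible triple with $V=TM+W$. Characteristic numbers
identify $\Omega_*^{\Spin^c}(B\Spin)\otimes\Q$ with the ring
$H_*(B\Spin^c\times B\Spin,\Q)$. Let $\mathcal L$ be the subring of classes
of which an odd multiple is represented by a pair $(M,W)$.

We use three elements of the rational ring. Let $b\in\mathcal L$ be the
class of $S^4$ with $\lambda(W)=1$. Let $h=\frac12[\C P^1]$, with $W=0$ and
the Spin$^c$ structure given by the complex structure. Let $y$ be the image
in $H_{12}(B\Spin)$ of the class in $H_{12}(BSU,\Z)$ which is $1$ on $c_3^2$
and $0$ on $c_2^3$, $c_2c_4$, $c_6$. Both $b$ and $y$ are integral homology
classes of the factor $B\Spin$. Put
$$x=b^{2k-2}y.$$

On $BSU$ we have $\lambda=-c_2$, so $\lambda\cap y=0$ and $p_3(y)=1$. Modulo
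$p_1$, the component of degree $12$ of $\cosh[W]$ is $p_3/15$. As $\cosh[W]$
is multiplicative, $I(x)=I(b)^{2k-2}I(y)=1/15$. As $\lambda$ is primitive,
$\lambda\cap$ is a derivation, and
$$\lambda\cap x=(2k-2)\,b^{2k-3}y.$$
So it suffices to prove that $x\in\mathcal L$.

First, $bh\in\mathcal L$. To see this, take $S^2\times\C P^2$ with $c$ the
generator of $H^2(\C P^2)$. Let $W$ be the real bundle underlying
$(H_1-1)\otimes(H_2-1)$, where $H_1,H_2$ are the hyperplane bundles of the
two factors. The numbers $c^3$, $c\,p_1(TM)$, $c\,\lambda(W)$ are $0,0,1$,
and these are the numbers of $bh$.

Next, $MU_*(BSU)$ is free over $MU_*$ on lifts of a basis of $H_*(BSU,\Z)$.
Since $BSU$ is $3$-connected, it follows that
$$y=\sum_i m_iy_i,$$
where $y_i\in\mathcal L$ has degree at least $4$, and $m_i$ comes from
$H_*(MU,\Z)$ and has degree at most $8$. The ring $H_*(MU,\Z)$ is generated
by the classes $[\C P^j]/(j+1)$. For $j=2,4$ these lie in $\mathcal L$. For
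$j=3$, comparing the numbers $c^3$ and $c\,p_1$ gives
$$\tfrac14[\C P^3]=\tfrac43\,h\,[\C P^2]-\tfrac{10}3\,h^3.$$
Hence $y\in\sum_{i=0}^4h^i\mathcal L$. Because $2k-2\geq4$, we have
$b^{2k-2}h^i=(bh)^i\,b^{2k-2-i}\in\mathcal L$ for $0\leq i\leq4$. Thus
$x\in\mathcal L$. Q.E.D.

\st{Remark 4.2} Theorem 2.1 needs no condition on $w_2(V)$ and ignores
torsion, but it uses a bundle $U$. Theorem 3.1 needs no bundle $U$, but it
uses the integral class $\lambda(V-TM)$. A common generalization of their
consequences for characteristic numbers would say that, on a closed Spin$^c$
manifold, $\int_M\Phi(V,\xi)\in\gcd(d,8)\Z$ whenever all periods of
$p_1(V)-p_1(TM)$ lie in $2d\,\Z$. Theorem 3.1 proves this for admissible
triples when $H^4(M,\Z)$ has no $2$-torsion. We have neither proved nor
disproved it in general.

\sect{References}

\rf{Ad} J. F. Adams, On Chern characters and the structure of the unitary
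group. {\it Proc. Cambridge Philos. Soc.} 57 (1961), 189--199.

\rf{AdP} J. F. Adams and S. B. Priddy, Uniqueness of $BSO$. {\it Math. Proc.
Cambridge Philos. Soc.} 80 (1976), 475--509.

\rf{AGW} L. Alvarez-Gaum\'e and E. Witten, Gravitational anomalies.
{\it Nucl. Phys.} B234 (1983), 269--330.

\rf{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, The structure of the
Spin cobordism ring. {\it Ann. of Math.} 86 (1967), 271--298.

\rf{AHR} M. Ando, M. J. Hopkins and C. Rezk, Multiplicative orientations of
$KO$-theory and of the spectrum of topological modular forms. Preprint, 2010.

\rf{AtH} M. F. Atiyah and F. Hirzebruch, Riemann--Roch theorems for
differentiable manifolds. {\it Bull. Amer. Math. Soc.} 65 (1959), 276--281.

\rf{B} S. M. Bailey, On the spectrum $bo\wedge tmf$. {\it J. Pure Appl.
Algebra} 214 (2010), 392--401.

\rf{CH} Q. Chen and F. Han, Modular invariance and twisted anomaly
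cancellations of characteristic numbers. arXiv:math/0605415.

\rf{HH} F. Han and X. Huang, Even dimensional manifolds and generalized
anomaly cancellation formulas. arXiv:math/0605366.

\rf{HHLZ} F. Han, R. Huang, K. Liu and W. Zhang, Cubic forms, anomaly
cancellation and modularity. arXiv:2005.02344.

\rf{HHZ} F. Han, R. Huang and W. Zhang, Wu classes, signatures and Dirac
indices on spin$^c$ manifolds. arXiv:2612.10374.

\rf{HLZ} F. Han, K. Liu and W. Zhang, Modular forms and generalized anomaly
cancellation formulas. arXiv:1109.2494.

\rf{HZ} F. Han and W. Zhang, Modular invariance, characteristic numbers and
$\eta$ invariants. {\it J. Differential Geom.} 67 (2004), 257--288.

\rf{HiL} M. Hill and T. Lawson, Topological modular forms with level
structure. {\it Invent. Math.} 203 (2016), 359--416.

\rf{HBJ} F. Hirzebruch, T. Berger and R. Jung, {\it Manifolds and Modular
Forms}. Vieweg, 1992.

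\rf{L} P. S. Landweber, Elliptic cohomology and modular forms. In
{\it Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture Notes
in Math. 1326, Springer, 1988, 55--68.

\rf{Li} K. Liu, Modular invariance and characteristic numbers. {\it Commun.
Math. Phys.} 174 (1995), 29--42.

\rf{LiW} K. Liu and Y. Wang, A note on modular forms and generalized anomaly
cancellation formulas. arXiv:1109.5794.

\rf{M} A. Mathew, The homology of tmf. {\it Homology Homotopy Appl.} 18
(2016), 1--29.

\rf{O} S. Ochanine, Signature modulo 16, invariants de Kervaire
g\'en\'eralis\'es et nombres caract\'eristiques dans la $K$-th\'eorie
r\'eelle. {\it M\'em. Soc. Math. France} 5 (1981).

\rf{Ra} D. C. Ravenel, {\it Complex Cobordism and Stable Homotopy Groups of
Spheres}. Academic Press, 1986.

\rf{R} V. A. Rokhlin, New results in the theory of 4-dimensional manifolds.
{\it Dokl. Akad. Nauk SSSR} 84 (1952), 221--224.

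\rf{S1} R. E. Stong, Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and
$H^*(BU(k,\dots,\infty),Z_2)$. {\it Trans. Amer. Math. Soc.} 107 (1963),
526--544.

\rf{S2} R. E. Stong, {\it Notes on Cobordism Theory}. Princeton Univ. Press,
1968.

\rf{W} Y. Wang, A general type of twisted anomaly cancellation formulas.
arXiv:0812.0201.

\rf{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}.
4th ed., Cambridge Univ. Press, 1927.

\end{document}
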